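\documentclass{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\ub}{{\bf\overline u}}
\newcommand{\db}{{\bf\overline d}}
\newcommand{\eb}{\overline e}
\newcommand{\Nb}{\overline N}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vskip 1cm
\begin{center}
{\LARGE\bf Neutrino Masses and a Stable Proton\\[3mm] from Yukawa Hierarchies}
\vskip 1.5cm
{\bf Abstract}
\end{center}

\noindent
We show that anomaly cancellation can determine the neutrino sector from the
hierarchies of the charged fermions. We work in the framework of Elwood, Irges
and Ramond, with a family-independent anomalous $U(1)$ and family-traceless
non-anomalous ones. For any number of these, one anomaly gives a sum rule for
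the lepton doublet charges. The measured hierarchies, read as powers of
$\lambda=1/4$, and the large atmospheric angle then force neutrino anarchy.
With two $U(1)$'s, the smallest possible number, we classify all solutions. The
Majorana mass scale of the light neutrinos takes discrete, widely spaced
values, and {\em exactly one} solution lies between $10^{-5}$ eV and $1$ eV. It
gives $m_\nu\sim0.08\sin^2\beta$ eV, $m_b/m_t\sim0.02\cot\beta$,
$\sin^2\theta_w=3/8$, and a cut-off at the reduced Planck mass. It conserves
$R$-parity and has an absolutely stable proton, although neither property is
imposed. Three right-handed neutrinos and a hidden $SU(8)$ gauge theory
complete it to a model that satisfies every Green-Schwarz condition, including
the gravitational one, at Kac-Moody level one.
\end{titlepage}

\section{Introduction}

An Abelian family symmetry turns the hierarchies among Yukawa couplings into a
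list of charges~\cite{FN}. This explains little if a new charge is chosen for
each observable. When the symmetry is gauged, however, its anomalies relate the
charges to one another, and the measured hierarchies may then fix quantities
that were never put in. Elwood, Irges and Ramond (EIR) built such a model, with
three extra $U(1)$'s~\cite{EIR}. It accounts for the quark and charged lepton
hierarchies and for the Weinberg angle. It also predicts that the electron
neutrino is the heaviest and is nearly unmixed, which experiment has since
excluded, and its proton decays too fast~\cite{ILR}.

The charged fermion masses are now much better known. With the running masses
at $M_Z$ of Ref.~\cite{HZ}, the mixing angles of Ref.~\cite{PDG}, and the
expansion parameter $\lambda=1/4$, the interfamily hierarchies are
\be
{m_u\over m_t}=\lambda^{8.53}\ ,\quad {m_c\over m_t}=\lambda^{4.04}\ ;\qquad
{m_d\over m_b}=\lambda^{5.03}\ ,\quad {m_s\over m_b}=\lambda^{2.87}\ ;
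\label{data1}
\ee
\be
{m_e\over m_\tau}=\lambda^{5.90}\ ,\quad {m_\mu\over m_\tau}=\lambda^{2.04}\ ;
\qquad |V_{us}|=\lambda^{1.08}\ ,\quad |V_{cb}|=\lambda^{2.29}\ .
\label{data2}
\ee
Running to the cut-off multiplies these by factors of order one, which we
absorb in the coefficients. We accept every integer exponent that reproduces
the measured value within a factor of three, that is, every integer within
$0.79$ of the exponent shown. The up, down and charged lepton masses, relative
to the third family, then have the exponents
\be
U=(8,4,0)~{\rm or}~(9,4,0)\ ,\qquad D=(5,3,0)\ ,\qquad E=(6,2,0)\ .
\label{UDE}
\ee
The difference between $D$ and $E$ is the pattern noticed by Georgi and
Jarlskog~\cite{GJ}. Writing $V_{us}\sim\lambda^{q_1-q_2}$ and
$V_{cb}\sim\lambda^{q_2}$, we also have
\be
q=(3,2,0)~{\rm or}~(4,3,0)\ .\label{qq}
\ee
For the intrafamily hierarchy we use, as in Ref.~\cite{EIR},
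\be
{m_b\over m_t}={\cal O}(\lambda^3)\ ,\qquad {m_b\over m_\tau}={\cal O}(1)\ .
\label{intra}
\ee

We shall show that these exponents single out one assignment of charges with
only two extra $U(1)$'s. It yields the large solar angle, the absolute scale of
the neutrino masses, and the stability of the proton. Our statements about
charges, anomalies and selection rules are exact. Those about masses and angles
hold up to coefficients of order one, and are written with the sign $\sim$.

\section{Anomaly Constraints on the Effective Theory}

We consider a supersymmetric theory with cut-off $M$, whose gauge group is that
of the standard model, times Abelian factors $X,Y^{(1)},\dots,Y^{(N)}$, times a
hidden group. We keep the assumptions of Ref.~\cite{EIR}:
\begin{itemize}
\item[(a)] Only the fields of the minimal supersymmetric standard model (MSSM)
carry standard model quantum numbers. On each of $\Q,\ub,\db,L,\eb$, the charge
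$X$ is family-independent and the $Y^{(k)}$ are family-traceless.
\item[(b)] The anomalies of $X$ are cancelled by the Green-Schwarz
mechanism~\cite{GS}, with $k_{\rm color}=k_{\rm weak}$. The extra $U(1)$'s are
broken by $N+1$ singlets $\theta_a$ with linearly independent charges.
\item[(c)] The nine diagonal Yukawa couplings are allowed, that of the top
quark without any $\theta$. The exponents in the hierarchies count powers of
the $\theta$ fields, as spelled out in Eq.~(\ref{dict}) below.
\end{itemize}
About neutrinos we assume for now only that
\begin{itemize}
\item[(d)] they get Majorana masses from the seesaw mechanism~\cite{SEESAW}, no
exact symmetry prevents any flavor from mixing with the others, and the
atmospheric angle is of order one.
\end{itemize}

We write $(ABC)$ for the trace of three charges over the chiral fermions, and
$(ATT)$ for the mixed gravitational anomaly ${\rm Tr}\,A$. Hypercharge is
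normalized to $Y_\Q=1/6$. For an $SU(n)$ factor, let $C$ be the sum of $X$ over
its fundamental and antifundamental multiplets, and let $C_Y=2(XYY)$. The
Green-Schwarz conditions are
\be
{(XTT)\over12}={C_{\rm color}\over k_{\rm color}}
={C_{\rm weak}\over k_{\rm weak}}={C_Y\over k_Y}
={C_{\rm hidden}\over k_{\rm hidden}}>0\ ,\label{GS}
\ee
where our sign of $X$ is opposite to that of Ref.~\cite{EIR}. The coefficients
$(XXX)$ and $(XY^{(k)}Y^{(k)})$ set the normalizations of the extra $U(1)$'s
and must be positive. Every other anomaly must vanish.

It is convenient to use the combinations $n_a$ of $X$ and the $Y^{(k)}$ for
which $n_a(\theta_b)=-\delta_{ab}$. A standard model invariant ${\cal I}$
enters the superpotential as
\be
{\cal I}\,\prod_a\left({\theta_a\over M}\right)^{n_a({\cal I})}\ ,
\ee
provided that all the $n_a({\cal I})$ are non-negative integers. Let $c_a$ be
the color anomaly of $n_a$. The Fayet-Iliopoulos term of any generator is
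$g^2_{\rm string}M_P^2/192\pi^2$ times its trace~\cite{DSW}, where
$M_P=2.435\times10^{18}$ GeV, $g_{\rm string}^2=4\pi\alpha\,k_{\rm color}$, and
$\alpha$ is the unified coupling. By Eq.~(\ref{GS}), the $D$ terms vanish when
\be
|\theta_a|^2={\alpha\over4\pi}\,c_a\,M_P^2\ ,\label{vev}
\ee
so that every $c_a$ is positive.

We call $n=\sum_an_a$ the {\em degree}. It decomposes as
\be
n=\rho X+Y'\ ,
\ee
where $Y'$ is a combination of the $Y^{(k)}$, and $\rho\neq0$ because
$\rho\,C_{\rm color}=\sum_ac_a$. The precise meaning of (c) is
\be
\begin{aligned}
q_i&=n(\Q_i)-n(\Q_3)\ ,&\qquad U_i&=n(\Q_i\ub_i)-n(\Q_3\ub_3)\ ,\\
D_i&=n(\Q_i\db_i)-n(\Q_3\db_3)\ ,&\qquad E_i&=n(L_i\eb_i)-n(L_3\eb_3)\ .
\end{aligned}\label{dict}
\ee
Likewise, Eq.~(\ref{intra}) with $\tan\beta\ge1$ means that the bottom and tau
couplings have a common degree $x\le3$. Lepton mixing is governed by
\be
\ell_i=n(L_i)-n(L_3)\ ,
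\ee
since the light neutrino mass matrix scales as
$\lambda^{\ell_i+\ell_j}$~\cite{RS}. The transformation $\exp(2\pi i\,n)$ is
unbroken, so (d) requires the $\ell_i$ to be integers. The large atmospheric
angle means that $\ell_2=0$.

For a vector $z$ in family space, let $\hat z$ be $z$ minus its average. By
(a), the $Y'$ charges are just the traceless parts of the degrees,
\be
Y'_\Q=\hat q\ ,\quad Y'_\ub=\hat U-\hat q\ ,\quad Y'_\db=\hat D-\hat q\ ,\quad
Y'_L=\hat\ell\ ,\quad Y'_{\eb}=\hat E-\hat\ell\ ,\label{Yp}
\ee
and the top coupling gives
\be
Y'_{H_u}=-\hat U_3={U_1+U_2\over3}\ .\label{YH}
\ee

We first recover two results of Ref.~\cite{EIR}. The families do not contribute
to the weak anomaly of $Y^{(k)}$, so $Y^{(k)}_{H_d}=-Y^{(k)}_{H_u}$. Then
$(XYY')=Y'_{H_u}(X_{H_u}+X_{H_d})$, and its vanishing shows that $H_uH_d$ is
neutral under all the symmetries.

Next, $\hat D_3=\hat E_3=-8/3$, so the bottom and tau couplings have the same
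$Y'$. As they have the same degree, they have the same $X$. Put
$X_\ub=X_\Q+\delta$. The equality of $C_{\rm color}=3(2X_\Q+X_\ub+X_\db)$ and
$C_{\rm weak}=3(3X_\Q+X_L)$ gives $X_L=X_\db+\delta$, and therefore
$X_{\eb}=X_\Q-\delta$. Hence
\be
(XXY)=3\left(X_\Q^2-2X_\ub^2+X_\db^2-X_L^2+X_{\eb}^2\right)
=-2\,\delta\,C_{\rm color}\ ,
\ee
which forces $\delta=0$:
\be
X_\Q=X_\ub=X_{\eb}\equiv a\ ,\qquad X_L=X_\db\equiv d\ ,\qquad
X_{H_d}=-X_{H_u}=2a\ .\label{Xsu5}
\ee
It follows that $C_Y=5(3a+d)={5\over3}C_{\rm weak}$, so that
$\sin^2\theta_w=3/8$ at the cut-off~\cite{Ib}.

The information on neutrinos comes from the anomaly that is quadratic in $Y'$.
The Higgs pair drops out of it, and Eq.~(\ref{Yp}) gives
\be
(YY'Y')=\hat q^{\,2}-2(\hat U-\hat q)^2+(\hat D-\hat q)^2-\hat\ell^{\,2}
+(\hat E-\hat\ell)^2=0\ .
\ee
The squares of $\hat q$ and of $\hat\ell$ cancel. What remains is a sum rule,
linear in the exponents of the mixing angles and valid for any number of
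$U(1)$'s:
\be
\hat E\cdot\ell=(2\hat U-\hat D)\cdot q
+{1\over2}\left(\hat D^2+\hat E^2\right)-\hat U^2\ .\label{sumrule}
\ee

The exponents used in Ref.~\cite{EIR} were $U=(8,4,0)$, $D=E=(4,2,0)$ and
$q=(3,2,0)$. For these the sum rule reads $2\ell_1=18+8-32$, or $\ell_1=-3$.
The heavy, unmixed electron neutrino found there was thus dictated by the input
exponents. No other choice of symmetries obeying (a)--(c) could have changed
$\ell_1$.

For the exponents (\ref{UDE}) we have instead
\be
\hat D={1\over3}(7,1,-8)\ ,\qquad \hat E={1\over3}(10,-2,-8)\ ,\qquad
{1\over2}\left(\hat D^2+\hat E^2\right)={47\over3}\ ,
\ee
with $\hat U=(4,0,-4)$ or ${1\over3}(14,-1,-13)$. The sum rule becomes
\be
10\,\ell_1-2\,\ell_2=\left\{\begin{array}{ll}
17q_1-q_2-49\ ,&\quad U_1=8\ ,\\
21q_1-3q_2-75\ ,&\quad U_1=9\ .\end{array}\right.
\ee
For $q=(3,2,0)$ and $(4,3,0)$, the right-hand side is $0$ and $16$ in the first
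line, and $-18$ and $0$ in the second. Since $\ell_2=0$, it must be a multiple
of ten. Two patterns survive,
\be
{\rm I}:\ \ U_1=8\ ,\ q=(3,2,0)\ ;\qquad\quad
{\rm II}:\ \ U_1=9\ ,\ q=(4,3,0)\ ,
\ee
and in both of them
\be
\ell=(0,0,0)\ .
\ee
{\em The three lepton doublets must have the same degree.} This is the
structure known as neutrino anarchy~\cite{HMW}.

In pattern I the anomalies also stabilize the proton, again for any number of
$U(1)$'s. Add to $n$ the multiple of hypercharge that makes it vanish on $H_u$,
and hence on $H_d$. This changes neither the degree of an invariant nor the
color and weak anomalies. Modulo integers, $n$ is then family-independent, with
$n(\ub)\equiv n(\db)\equiv-n(\Q)$ and $n(\eb)\equiv-n(L)$. An invariant built
from MSSM fields and their conjugates, with baryon number ${\cal B}$ and lepton
number ${\cal L}$, therefore has degree
\be
n\equiv n_B\,{\cal B}+n_L\,{\cal L}\pmod 1\ ,\qquad
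n_B=3\,n(\Q_3)\ ,\quad n_L=n(L_3)\ .
\ee
The color anomaly of $n$ is $\sum_i(U_i+D_i)+3x=20+3x$. Its weak anomaly is
$3(n_B+n_L)+\sum_i(3q_i+\ell_i)=3(n_B+n_L)+15$. Their equality gives
$n_B+n_L\equiv2/3$. Majorana masses require $2n_L$ to be an integer, so twice
the degree of the invariant is $4{\cal B}/3$ modulo one. The invariant can be
generated only if its degree is an integer. {\em Baryon number therefore
changes only in multiples of three}, to all orders in the $\theta$ fields.

Anomalous family symmetries and their link with the Weinberg angle go back to
Refs.~\cite{IR}, and the link between the seesaw and $R$-parity to
Ref.~\cite{BILR}. The sequels~\cite{ILR,EIR2} of the EIR model obtained
$\ell_1=+3$, and so a small solar angle, by adding vector-like matter to cancel
the anomaly behind Eq.~(\ref{sumrule}). Ref.~\cite{ILR} also computed the
expansion parameter from the Fayet-Iliopoulos term, and used a hidden gauge
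sector together with extra singlets to cancel anomalies.

The closest construction to ours is that of Ling and Ramond~\cite{LR}, which
has two $U(1)$'s and two $\theta$ fields. There $\ell=(1,0,0)$ is chosen to
match the neutrino data, $M$ is fitted to the neutrino mass, and $m_b/m_t$ is
free. That model has a second Higgs pair, and leaves the cubic anomaly to
unspecified fields. With a single family-dependent $U(1)$, Dreiner, Luhn,
Murayama and Thormeier~\cite{DLMT} found complete models with viable neutrinos
and a stable proton, including a condition modulo three analogous to the one
above. They impose the discrete symmetry, and fit the lepton mixing and the
neutrino mass scale with integer parameters; their ordinary seesaw case has 48
solutions. Their models also explain the size of the $\mu$ term, which ours
does not. What is new here is that the solar mixing, the neutrino mass scale
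and the discrete symmetry are all derived.

\section{The Model}

A family-independent $X$ produces no interfamily hierarchy by itself, so the
smallest possible gauge group contains two extra $U(1)$'s. We now find all
solutions of (a)--(d) in that case.

The differences of $(n_1,n_2)$ between families lie on the line $X=0$. Let
${\bf v}$ be the point of degree one on this line. The exponents of the charm
coupling are $4{\bf v}$, and those of the strange and bottom couplings differ
by $3{\bf v}$. Hence ${\bf v}$ has non-negative integer components that add up
to one, and we may label the $\theta$ fields so that ${\bf v}=(0,1)$. The
charge $n_1$ is then family-independent, and we normalize $X$ to equal it.
Since $Y'$ has no color anomaly,
\be
X=n_1\ ,\qquad Y'=n_2-{c_2\over c_1}\,n_1\ .\label{XY}
\ee
Let $(p,r)$ be the exponents of the bottom coupling. Because $H_uH_d$ is
neutral, $c_a$ is the sum of $n_a$ over the six diagonal quark couplings:
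\be
(c_1,c_2)=(3p,\ U_1+12+3r)\ ,\qquad p\ge1\ ,\quad r\ge0\ ,\quad p+r\le3\ .
\ee
The interfamily hierarchies are due to $\theta_2$ alone, so
$|\theta_2|/M=\lambda$. Equation~(\ref{vev}) now fixes both the second
expansion parameter and the cut-off,
\be
\epsilon\equiv{|\theta_1|\over M}=\lambda\sqrt{c_1\over c_2}\ ,\qquad
M={M_P\over\lambda}\sqrt{\alpha\,c_2\over4\pi}\ .\label{epsM}
\ee

Integrating out any number of massive right-handed neutrinos produces the
operators $L_iH_uL_jH_u$, with coefficients that are rational functions of the
$\theta_a$. The two symmetries force each coefficient to be a monomial
$\theta_1^{w_1}\theta_2^{w_2}$, where the integers $w_a=n_a(LH_uLH_u)$ may be
negative. Since $\ell=0$, they do not depend on $i$ and $j$. The neutrino mass
scale is thus
\be
m_0={v_u^2\over M}\,\epsilon^{w_1}\lambda^{w_2}\ ,\qquad
v_u=174\,\sin\beta~{\rm GeV}\ .\label{m0}
\ee
But the $Y'$ charge of this operator is already known from Eqs.~(\ref{Yp})
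and~(\ref{YH}). With Eq.~(\ref{XY}), it gives a linear Diophantine equation,
\be
w_2-{c_2\over c_1}\,w_1={2\over3}(U_1+U_2)\ .\label{dioph}
\ee
In pattern I the right-hand side is $8$, and the solutions are
\be
(w_1,w_2)=(0,8)-t\,{(c_1,c_2)\over\gcd(c_1,c_2)}\ ,
\ee
with $t$ an integer. In pattern II the right-hand side is $26/3$ while
$c_2/c_1=(7+r)/p$, so $p$ must be divisible by three. This leaves
$(p,r)=(3,0)$ and $(w_1,w_2)=(1,11)-t\,(3,7)$.

In every case $m_0$ increases with $t$, so the following table settles all
possibilities. We take $\alpha=1/25$; $m_0$ varies only as $\alpha^{-1/2}$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Pattern & $(p,r)$ & $(c_1,c_2)$ & $t$ & $(w_1,w_2)$ & $m_0/\sin^2\beta$ (eV)\\
\hline\hline
I & any & & 0 & $(0,8)$ & $2\times10^{-10}$\\
I & $(1,0)$ & $(3,20)$ & 1 & $(-3,-12)$ & $2\times10^{5}$\\
I & $(1,1)$ & $(3,23)$ & 1 & $(-3,-15)$ & $2\times10^{7}$\\
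I & $(1,2)$ & $(3,26)$ & 1 & $(-3,-18)$ & $1\times10^{9}$\\
I & $(2,0)$ & $(6,20)$ & 1 & $(-3,-2)$ & ${\bf 0.08}$\\
I & $(2,0)$ & $(6,20)$ & 2 & $(-6,-12)$ & $3\times10^{7}$\\
I & $(2,1)$ & $(6,23)$ & 1 & $(-6,-15)$ & $3\times10^{9}$\\
I & $(3,0)$ & $(9,20)$ & 1 & $(-9,-12)$ & $2\times10^{9}$\\
\hline
II & $(3,0)$ & $(9,21)$ & 1 & $(-2,4)$ & $2\times10^{-6}$\\
II & $(3,0)$ & $(9,21)$ & 2 & $(-5,-3)$ & $7$\\
\hline
\end{tabular}
\end{center}
This is our main result. {\em Under assumptions (a)--(d), with the hierarchies
(\ref{UDE})--(\ref{intra}) and two extra $U(1)$'s, exactly one assignment of
charges to the MSSM and $\theta$ fields gives a neutrino mass scale between
$10^{-5}$ eV and $1$ eV.} Its scale is that of the atmospheric oscillations. In
pattern I it is the only solution over fourteen orders of magnitude.

For this solution $3a+d=p=2$ and $d-2a=w_1/2=-3/2$, so $a=7/10$ and $d=-1/10$.
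The remaining charges follow from Eqs.~(\ref{Yp}), (\ref{YH}), (\ref{Xsu5})
and~(\ref{XY}):
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Field & $X=n_1$ & $Y'$ & $n_2=Y'+{10\over3}X$\\
\hline\hline
$\Q_i$ & $7/10$ & ${1\over3}(4,1,-5)$ & ${1\over3}(11,8,2)$\\
$\ub_i$ & $7/10$ & ${1\over3}(8,-1,-7)$ & $(5,2,0)$\\
$\eb_i$ & $7/10$ & ${1\over3}(10,-2,-8)$ & ${1\over3}(17,5,-1)$\\
$\db_i$ & $-1/10$ & $(1,0,-1)$ & ${1\over3}(2,-1,-4)$\\
$L_i$ & $-1/10$ & $0$ & $-1/3$\\
$H_u,\ H_d$ & $\mp7/5$ & $\pm4$ & $\mp2/3$\\
$\theta_1$ & $-1$ & $10/3$ & $0$\\
$\theta_2$ & $0$ & $-1$ & $-1$\\
\hline
\end{tabular}
\end{center}
They give $C_{\rm color}=C_{\rm weak}={3\over5}C_Y=6$, and
\be
|\theta_2|=0.252\,M_P\ ,\qquad M\simeq M_P\ ,\qquad
\epsilon^2={3\over10}\lambda^2\ .
\ee
The cut-off was left free, and has come out at the reduced Planck mass. Put the
other way, for $M=M_P$ the model computes the value $\lambda\simeq1/4$ from
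which we started.

It remains to satisfy the anomaly conditions that involve standard model
singlets. We add three right-handed neutrinos $\Nb_i$, and a hidden $SU(h)$
with vector-like fundamental flavors $\chi_j,\overline\chi_j$. All non-Abelian
levels are set to one. Equation~(\ref{GS}) then requires
${\rm Tr}\,n_a=12c_a$, and also $\sum_jn_a(\chi_j\overline\chi_j)=c_a$, so that
the hidden matter contributes $h\,c_a$ to the trace. The MSSM fields contribute
$(39/2,65)$ and the $\theta$ fields $(-1,-1)$. Therefore
\be
2\sum_i\left(n_1(\Nb_i),\,n_2(\Nb_i)\right)=(11,32)+(8-h)\,(12,40)\ .
\ee
These are the powers of $\epsilon$ and $\lambda$ in the determinant of the
Majorana mass matrix. For $h\ge9$ they are negative, and the determinant
vanishes. For $h\le7$ the geometric mean of the three masses is at most of
order $M(\epsilon^{23}\lambda^{72})^{1/3}\simeq2$ MeV. Three heavy right-handed
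neutrinos thus require $h=8$. A solution is
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Field & $SU(8)$ & $X=n_1$ & $Y'$ & $n_2$\\
\hline\hline
$\Nb_i$ & ${\bf1}$ & $({5\over2},{3\over2},{3\over2})$ & $({2\over3},1,-4)$
& $(9,6,1)$\\
$\chi_j$ & ${\bf8}$ & $(1,1,{11\over8})$ & ${1\over3}(2,-1,-1)$
& $(4,3,{17\over4})$\\
$\overline\chi_j$ & ${\bf\overline8}$ & $(1,1,{5\over8})$
& ${1\over3}(2,-1,-1)$ & $(4,3,{7\over4})$\\
\hline
\end{tabular}
\end{center}
We do not claim that these last charges are unique. The Higgs pair is
vector-like and drops out of the anomalies. The other sectors contribute
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& Families & $\theta$ & $\Nb$ & Hidden & Total\\
\hline\hline
$(Y'TT)$ & $0$ & $7/3$ & $-7/3$ & $0$ & $0$\\
$(Y'Y'Y')$ & $208/9$ & $973/27$ & $-1693/27$ & $32/9$ & $0$\\
$(XXY')$ & $0$ & $10/3$ & $-31/12$ & $-3/4$ & $0$\\
\hline
$(XTT)$ & $39/2$ & $-1$ & $11/2$ & $48$ & $72$\\
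$(XY'Y')$ & $176/3$ & $-100/9$ & $479/18$ & $32/3$ & $509/6$\\
$(XXX)$ & $411/40$ & $-1$ & $179/8$ & $219/4$ & $432/5$\\
\hline
\end{tabular}
\end{center}
The first three totals vanish, the last two are positive, and
\be
{(XTT)\over12}=C_{\rm hidden}=C_{\rm color}=C_{\rm weak}={3\over5}C_Y=6\ .
\ee
Tracelessness removes $(YYY')$, $(XYY')$ and the mixed anomalies of $Y'$ with
the three non-Abelian groups. The coefficients $(XXY)$ and $(YY'Y')$ vanish by
Eqs.~(\ref{Xsu5}) and~(\ref{sumrule}), and the hidden matter has no cubic
$SU(8)$ anomaly. All the conditions are met, without further singlets.

The vacuum (\ref{vev}) is the only classical supersymmetric vacuum that
preserves the standard model gauge group and has fields small compared with
$M$. With the MSSM fields set to zero, the Abelian $D$ terms read
\be
|\theta_a|^2={\alpha\over4\pi}c_aM_P^2
+\sum_{\Phi=\Nb,\chi,\overline\chi}n_a(\Phi)\,|\Phi|^2\ .
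\ee
Every $n_a(\Phi)$ is positive, so neither $\theta_a$ can vanish. The
superpotential is then a function only of the combinations
$\widetilde\Phi=\Phi\prod_a(\theta_a/M)^{n_a(\Phi)}$. It has no linear term,
since the $n_1(\Nb_i)$ are half-odd. Its quadratic terms contain all the
$\Nb_i\Nb_j$ and $\chi_j\overline\chi_j$, and for generic coefficients they
form a non-singular matrix of order $M$. Hence $\widetilde\Phi=0$ is the only
solution of the $F$ terms with $|\widetilde\Phi|\ll M$.

The strong hidden dynamics disturbs this vacuum only slightly. The hidden quarks
have masses $m_j\sim M\epsilon^2(\lambda^8,\lambda^6,\lambda^6)$. Gaugino
condensation, treated as in Ref.~\cite{BD}, gives
$W_0\sim M^3(e^{-2\pi/\alpha}\epsilon^6\lambda^{20})^{1/8}
\simeq2\times10^{-11}M^3$. The condensates
$\langle\chi_j\overline\chi_j\rangle\sim W_0/m_j$ are then below $10^{-4}M^2$,
and shift $|\theta_a|^2$ by about one per cent.

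\subsection{Quark and Charged Lepton Hierarchies}

All the Yukawa invariants have non-negative integer exponents, so there are no
supersymmetric zeros. Normalizing the kinetic terms then leaves the orders of
magnitude unchanged~\cite{LNS}. In the quark sector they are
\be
Y^{[u]}\sim\begin{pmatrix}\lambda^8&\lambda^5&\lambda^3\\
\lambda^7&\lambda^4&\lambda^2\\ \lambda^5&\lambda^2&1\end{pmatrix}\ ,\qquad
Y^{[d]}\sim\epsilon^2\begin{pmatrix}\lambda^5&\lambda^4&\lambda^3\\
\lambda^4&\lambda^3&\lambda^2\\ \lambda^2&\lambda&1\end{pmatrix}\ ,
\ee
which give $V_{us}\sim\lambda$, $V_{cb}\sim\lambda^2$ and
$V_{ub}\sim\lambda^3$. For the charged leptons,
\be
Y^{[e]}\sim\epsilon^2\begin{pmatrix}\lambda^6&\lambda^2&1\\
\lambda^6&\lambda^2&1\\ \lambda^6&\lambda^2&1\end{pmatrix}\ .
\ee
The measured values at $M_Z$, divided by the corresponding powers of $\lambda$,
are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
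\hline
${m_u\over m_t}$ & ${m_c\over m_t}$ & ${m_d\over m_b}$ & ${m_s\over m_b}$ &
${m_e\over m_\tau}$ & ${m_\mu\over m_\tau}$ & $V_{us}$ & $V_{cb}$ & $V_{ub}$\\
\hline
0.48 & 0.94 & 0.96 & 1.20 & 1.14 & 0.94 & 0.90 & 0.67 & 0.24\\
\hline
\end{tabular}
\end{center}
The largest departure from one is in $V_{ub}$, which has the same exponent as
in Ref.~\cite{EIR}. The value of $(p,r)$ was selected by the neutrino mass, and
it implies
\be
{m_b\over m_t}\sim\epsilon^2\cot\beta=0.019\,\cot\beta\ .
\ee
The measured ratio is $0.017$, so $\tan\beta$ is predicted to be of order one.

\subsection{Neutrino Masses and Mixing}

The invariants $L_iH_u$ have $(n_1,n_2)=(-3/2,-1)$. The Dirac couplings and the
Majorana masses are all allowed, and take the form
\be
Y^{[\nu]}_{ij}=A_{ij}\,f_j\ ,\qquad
M^{[0]}_{jk}=M\epsilon^3\lambda^2\,B_{jk}\,f_jf_k\ ,\qquad
f=(\epsilon\lambda^8,\ \lambda^5,\ 1)\ ,
\ee
where $A$ and $B$ are matrices of order one. The right-handed neutrinos have
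masses of order $2\times10^3$, $4\times10^8$ and $4\times10^{14}$ GeV. The
$f_j$ cancel in the seesaw formula, which leaves
\be
m_\nu=-m_0\,AB^{-1}A^T\ ,\qquad
m_0=\left({10\over3}\right)^{3/2}\sqrt{\pi\over5\alpha}\;
{v_u^2\over\lambda^4M_P}=0.077\,\sin^2\beta~{\rm eV}\ .
\ee
For $\tan\beta$ between $1$ and $2$, $m_0$ is between $0.04$ and $0.06$ eV. The
measured scale is $|\Delta m^2_{31}|^{1/2}\simeq0.05$ eV~\cite{NUFIT}. No
intermediate mass scale has been introduced to obtain it.

The three doublets have identical charges, so no lepton mixing angle is
suppressed by a power of $\lambda$. The moderately small values
$\sin\theta_{13}\simeq0.15$ and
$|\Delta m^2_{21}/\Delta m^2_{31}|^{1/2}\simeq0.17$ must come from $A$ and $B$.
Statistical studies of anarchic matrices find them compatible with the measured
angles~\cite{dGM}, and find that the seesaw produces a mild mass hierarchy with
a preference for normal ordering~\cite{HMW}. Present data favor that
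ordering~\cite{FIT26}.

\subsection{Discrete Symmetries}

The transformations $\exp(2\pi i\,n_1)$ and $\exp(2\pi i\,n_2)$ leave the
$\theta$ fields invariant. Since the $c_a$ are integers, instantons preserve
them too. On every MSSM field and on the $\Nb_i$, the tables give
\be
n_1+{14\over5}Y\equiv{7\over2}{\cal B}-{3\over2}{\cal L}\ ,\qquad
n_2+{4\over3}Y\equiv{8\over3}{\cal B}\pmod1\ .
\ee
Any operator made of these fields, in the superpotential or in the K\"ahler
potential, must therefore obey
\be
{\cal B}-{\cal L}\equiv0\pmod2\ ,\qquad {\cal B}\equiv0\pmod3\ .
\ee
These are the selection rules of $R$-parity and of baryon
triality~\cite{IR92}, whose product is proton hexality~\cite{DLT}. The lightest
superpartner is stable and neutrinoless double beta decay is allowed. Proton
decay and neutron-antineutron oscillations are forbidden, and the observation
of either would rule out the model.

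The uniqueness we have established depends on the exponents
(\ref{UDE})--(\ref{intra}) and on assumptions (a)--(d). Vector-like matter
would modify the sum rule, and a family-independent admixture of
${\cal B}-{\cal L}$ in $Y'$ would shift the right-hand side of
Eq.~(\ref{dioph}). Several questions are also left open. The $\mu$ term is
neutral, as in Ref.~\cite{EIR}, so its smallness needs a separate explanation.
We have held the dilaton fixed and have not specified how supersymmetry is
broken; since $Y'$ is family-dependent, flavor-changing processes will in
general require heavy squarks and sleptons. Finally, we have not classified the
vacua that break the standard model gauge group, and we do not claim that the
spectrum arises from a string compactification.

\begin{thebibliography}{99}
\bibitem{FN} C.~D. Froggatt and H.~B. Nielsen, Nucl. Phys. B147 (1979) 277.
\bibitem{EIR} J.~K. Elwood, N. Irges and P. Ramond, {\em A Model of Yukawa
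Hierarchies}, Phys. Lett. B413 (1997) 322.
\bibitem{ILR} N. Irges, S. Lavignac and P. Ramond, Phys. Rev. D58 (1998)
035003, hep-ph/9802334.
\bibitem{HZ} G.-y. Huang and S. Zhou, Phys. Rev. D103 (2021) 016010,
arXiv:2009.04851, Tables 2 and 3 (full standard model at $M_Z$).
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D110 (2024)
030001. We use $|V_{us}|=0.225$, $|V_{cb}|=0.042$, $|V_{ub}|=0.0037$.
\bibitem{GJ} H. Georgi and C. Jarlskog, Phys. Lett. B86 (1979) 297.
\bibitem{GS} M.~B. Green and J.~H. Schwarz, Phys. Lett. B149 (1984) 117.
\bibitem{SEESAW} P. Minkowski, Phys. Lett. B67 (1977) 421; M. Gell-Mann,
P. Ramond and R. Slansky, in {\em Supergravity} (North Holland, 1979);
T. Yanagida, in {\em Proceedings of the Workshop on Unified Theory and Baryon
Number of the Universe} (KEK, 1979).
\bibitem{DSW} M. Dine, N. Seiberg and E. Witten, Nucl. Phys. B289 (1987) 589;
J. Atick, L. Dixon and A. Sen, Nucl. Phys. B292 (1987) 109.
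\bibitem{RS} A. Rasin and J.~P. Silva, Phys. Rev. D49 (1994) 20; Y. Grossman
and Y. Nir, Nucl. Phys. B448 (1995) 30.
\bibitem{Ib} L.~E. Ib\'a\~nez, Phys. Lett. B303 (1993) 55.
\bibitem{HMW} L.~J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. 84 (2000)
2572; N. Haba and H. Murayama, Phys. Rev. D63 (2001) 053010.
\bibitem{IR} L.~E. Ib\'a\~nez and G.~G. Ross, Phys. Lett. B332 (1994) 100;
P. Bin\'etruy and P. Ramond, Phys. Lett. B350 (1995) 49; Y. Nir, Phys. Lett.
B354 (1995) 107.
\bibitem{BILR} P. Bin\'etruy, N. Irges, S. Lavignac and P. Ramond, Phys. Lett.
B403 (1997) 38, hep-ph/9612442.
\bibitem{EIR2} J.~K. Elwood, N. Irges and P. Ramond, Phys. Rev. Lett. 81 (1998)
5064, hep-ph/9807228.
\bibitem{LR} F.-S. Ling and P. Ramond, {\em Family Hierarchy and Large Neutrino
Mixings}, hep-ph/0206004.
\bibitem{DLMT} H.~K. Dreiner, C. Luhn, H. Murayama and M. Thormeier,
arXiv:0708.0989 and hep-ph/0610026; see also H.~K. Dreiner, H. Murayama and
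M. Thormeier, hep-ph/0312012.
\bibitem{BD} P. Bin\'etruy and E. Dudas, Phys. Lett. B389 (1996) 503.
\bibitem{LNS} M. Leurer, Y. Nir and N. Seiberg, Nucl. Phys. B398 (1993) 319;
B420 (1994) 468.
\bibitem{NUFIT} I. Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380.
\bibitem{dGM} A. de Gouv\^ea and H. Murayama, Phys. Lett. B747 (2015) 479.
\bibitem{FIT26} M. Beccaria, D.~V. Forero, P. Mart\'\i nez-Mirav\'e,
C.~A. Ternes, M. T\'ortola and J.~W.~F. Valle, arXiv:2612.18488.
\bibitem{IR92} L.~E. Ib\'a\~nez and G.~G. Ross, Nucl. Phys. B368 (1992) 3.
\bibitem{DLT} H.~K. Dreiner, C. Luhn and M. Thormeier, Phys. Rev. D73 (2006)
075007.
\end{thebibliography}
\end{document}
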